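\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bh}{B(\H)}
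\newcommand{\tn}{\T(\N)}
\newcommand{\tnn}{\T(\NN)}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{On the closed ideals of nest algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all the norm-closed two-sided ideals, and more generally all the norm-closed bimodules, of a nest algebra on a separable Hilbert space. Each is the kernel of an upper limit of explicit seminorms, and that limit computes the distance to it exactly. It follows that the sum of two closed ideals is closed and that the lattice of closed ideals is distributive. For atomic nests we show that every closed ideal is generated by partial permutation matrices, and we identify the lattice in purely combinatorial terms. Finally, we give a standard form for every primitive ideal, and show that a closed ideal is an intersection of primitive ideals exactly when it is semiprime.
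\end{abstract}

\maketitle

\section{Introduction}

An ideal of the upper triangular $n\times n$ matrices is a staircase: it consists of the matrices which vanish on a prescribed family of lower left corners. Nest algebras were introduced by Ringrose \cite{Ringrose} as the infinite-dimensional counterparts of these algebras, and it is natural to ask how much of the picture survives. For weakly closed ideals all of it does, by a theorem of Erdos and Power \cite{ErdosPower}. For norm-closed ideals no general description has been available, even in the algebra $\tnn$ of upper triangular operators on $\ell^2(\NN)$. The compact operators and the Jacobson radical already show that something besides a staircase is involved.

What is known has been found one family of ideals at a time. Ringrose described the radical by means of his diagonal ideals. Orr described the maximal ideals, first for continuous nests \cite{OrrMax} and then, using the Paving Theorem of Marcus, Spielman, and Srivastava \cite{MSS}, for all nests \cite{OrrMaxII}. The classification closest to ours in form is Orr's description of the automorphism-invariant ideals of a continuous nest algebra \cite{OrrStable,OrrStableII}, which includes their quotient norms and sums. Davidson, Donsig, and Hudson \cite{DDH} attached support functions to a norm-closed bimodule and studied the extreme bimodules with given supports, and Orr and Pitts \cite{OrrPitts} used rank inequalities to factor triangular operators through diagonal projections. In \cite{OrrPrim}, the starting point of this work, Orr proved under the Continuum Hypothesis that the diagonal ideals are primitive. That paper also puts every \emph{left} ideal into a standard form, and begins a catalogue of the primitive ideals of $\tnn$ which it leaves incomplete.

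The goal of this paper is to describe all the closed two-sided ideals of every nest algebra on a separable space. It turns out that just one ingredient must be added to the staircase, namely an allowance for Hilbert--Schmidt perturbations. Given a set $\Omega$ of pairs of nest projections and $s>0$, put
\[
 \|X\|_{\Omega,s}:=\inf_F\Big\{\sup_{(M,N)\in\Omega}\|M^\perp(X-F)N\|+s\|F\|_2\Big\}.
\]
We shall show in Theorem~\ref{main-thm} that for every norm-closed bimodule $\J$ there is a net $(\Omega_\gamma,s_\gamma)$ such that
\[
 \dist(Y,\J)=\limsup_\gamma\|Y\|_{\Omega_\gamma,s_\gamma}\qquad\text{for all }Y\in\bh .
\]
Thus a form of Arveson's distance formula \cite{Arveson} holds, with constant $1$, for every closed ideal. We obtain a numerical test for one operator to lie in the closed ideal generated by others, and we deduce that sums of closed ideals are closed and that the lattice of closed ideals is distributive.

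The proof occupies Sections~\ref{partition-sect} and~\ref{bimodule-sect}. It combines a triangular partition of unity with a separation argument and two consequences of the work of Marcus, Spielman, and Srivastava. In Section~\ref{atomic-sect} we turn to atomic nests, where the closed ideals correspond bijectively to certain families of sets of matrix positions, compared by a matching condition. In Section~\ref{primitive-sect} we return to the primitive ideals. We show that each has the form $\{X:\mu_{n_\gamma}(E_\gamma XE_\gamma)\to0\}$, where the $E_\gamma$ are intervals of the nest and $\mu_n$ is the $n$th singular value, and we determine which closed ideals are intersections of primitive ideals. None of these results uses the Continuum Hypothesis.

\section{Preliminaries}

All Hilbert spaces are complex and separable. We fix a nest $\N$ on $\H$, that is, a complete chain of projections containing $0$ and $I$, and write $\tn$ for the algebra of operators leaving their ranges invariant. An \emph{interval} is a projection $N-M$ with $M<N$ in $\N$, and an \emph{atom} is a minimal interval. As usual $N^+:=\bigwedge\{M:M>N\}$ and $N^-:=\bigvee\{M:M<N\}$. The operator $xy^*:\xi\mapsto\ip{\xi,y}x$ belongs to $\tn$ if $x\in N^+\H$ and $y\in N^\perp\H$, and also if $x\in N\H$ and $y\in(N^-)^\perp\H$. By the Erdos Density Theorem, $I$ is a strong$^*$ limit of finite rank contractions in $\tn$. See \cite{Davidson} for these facts.

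A \emph{bimodule} is a subspace $\J$ of $\bh$ with $\tn\J\tn\subseteq\J$, so that the ideals of $\tn$ are the bimodules contained in it. ``Closed'' means norm-closed, and $[X]$ is the closed bimodule generated by $X$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. A finite or infinite sequence of vectors $(x_k)$ is \emph{Bessel} if $\sum x_kx_k^*$ is bounded. Infinite sums of operators converge in the weak operator topology.

\begin{definition}
A \emph{corner} is a pair $(M,N)\in\N\times\N$. For a set $\Omega$ of corners, $X\in\bh$, and $s,\e>0$, let
\begin{align*}
 \|X\|_\Omega&:=\sup\{\|M^\perp XN\|:(M,N)\in\Omega\},\\
 \|X\|_{\Omega,s}&:=\inf\{\|X-F\|_\Omega+s\|F\|_2\},\\
 h(X,\Omega,\e)&:=\inf\{\|F\|_2^2:\|X-F\|_\Omega\le\e\},
\end{align*}
where $F$ ranges over the Hilbert--Schmidt operators, $\sup\emptyset=0$, and $\inf\emptyset=\infty$.
\end{definition}

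The first two are seminorms dominated by the norm, and $\|X\|_{\Omega,1}=\|X\|_\Omega$. For $A,B\in\tn$ we have $M^\perp AXBN=M^\perp A(M^\perp XN)BN$, and so
\[
 \|AXB\|_{\Omega,s}\le\|A\|\,\|X\|_{\Omega,s}\|B\|.
\]
By weak compactness of Hilbert--Schmidt balls, $\|X\|_{\Omega,s}$ is the supremum of $\|X\|_{\Omega',s}$ over the finite subsets $\Omega'$ of $\Omega$.

\begin{example}
If $X\in\tn$ then $M^\perp XN$ is the compression of $X$ to $N-M$ when $M<N$, and is zero otherwise. Thus Ringrose's diagonal seminorm $i_N^-(X)$ is the limit of $\|X\|_{\{(M,N)\},1}$ as $M$ increases through the projections below $N$. The essential norm is $\lim_{s\to0}\|X\|_{\{(0,I)\},s}$.
\end{example}

We shall need the following four results. The first is the staircase form of Arveson's distance formula \cite{Arveson,Davidson}. For finite $\Omega$ it comes from filling in the blocks outside the staircase one at a time by Parrott's theorem \cite{Parrott}, and the general case follows by weak$^*$ compactness.

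\begin{theorem}\label{arveson-thm}
For any $X\in\bh$ and any set $\Omega$ of corners there is a $U\in\bh$ with $\|U\|_\Omega=0$ and $\|X-U\|=\|X\|_\Omega$.
\end{theorem}

\begin{theorem}[Paving Theorem \cite{MSS}]
If $G\in B(\ell^2)$ has zero diagonal and $\e>0$, there are diagonal projections $Q_1,\dots,Q_m$ summing to $I$ with $\|Q_pGQ_p\|\le\e$ for all $p$.
\end{theorem}

\begin{theorem}[Kyng, Luh, and Song \cite{KLS}]\label{kls-thm}
Let $\xi_1,\dots,\xi_m$ be independent real random variables with finite support, and let $z_1,\dots,z_m$ be vectors. For some outcome,
\[
 \Big\|\sum_k(\xi_k-\mathbb E\xi_k)z_kz_k^*\Big\|\le4\Big\|\sum_k\operatorname{Var}(\xi_k)(z_kz_k^*)^2\Big\|^{1/2}.
\]
\end{theorem}

\begin{theorem}[Similarity Theorem \cite{DavidsonSim}]
If there is an order isomorphism between two nests which preserves the ranks of intervals, then their nest algebras are similar.
\end{theorem}

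\section{Triangular partitions of unity}\label{partition-sect}

The main result of this section is Proposition~\ref{partition-prp}, which cuts an operator into Hilbert--Schmidt pieces of controlled size using only multipliers from $\tn$. It is modelled on Bourgain's analytic decompositions of unity in $H^\infty$ \cite{Bourgain} and on Arveson's use of quasicentral approximate units \cite{ArvesonExt}. We start with a matrix version of the familiar construction of an outer function which is small on a given set; see \cite{Pisier} for this analogy.

\begin{lemma}\label{cutoff-lemma}
Let $\rho$ be a positive compact operator with eigenvalues $\lambda_i$. There is a contraction $B\in\tn$ such that
\[
 B^*\rho B\le I,\qquad B\rho B^*\le I,\qquad \|I-B\|_2^2\le4\sum_i\log^+\lambda_i\le4\tr\rho .
\]
\end{lemma}

\begin{proof}
Let $G:=\max(\rho,I)$, so that $G-I$ has finite rank and $\log\det G=\sum\log^+\lambda_i$. Given a finite subnest $\F$, there is a finite-dimensional subspace which reduces $\F$ and contains the range of $G-I$. Let $n$ be its dimension and choose an orthonormal basis for it adapted to $\F$. Cholesky factorization gives an upper triangular matrix $B_1$ with positive diagonal entries $b_i$ and $B_1^*GB_1=I$; extend $B_1$ by the identity on the orthogonal complement. Then $B_1$ is a contraction in $\T(\F)$ and
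\[
 \|I-B_1\|_2^2\le2n-2\sum b_i\le-2\sum\log b_i=\log\det G.
\]
The conditions $B_1\in\T(\F)$, $\|G^{1/2}B_1\|\le1$, and $\|I-B_1\|_2^2\le\log\det G$ define a weak$^*$ compact set which decreases as $\F$ grows. So they can be met with $B_1\in\tn$. Working in $\N^\perp$ and taking adjoints, we likewise find $B_2\in\tn$ with $\|B_2G^{1/2}\|\le1$ and $\|I-B_2\|_2^2\le\log\det G$. Take $B:=B_1B_2$.
\end{proof}

In particular, for any Hilbert--Schmidt operator $F$ and $\delta>0$ there is a contraction $B\in\tn$ with
\begin{equation}\label{cutoff-equ}
 \|FB\|\le\delta\qquad\text{and}\qquad\|I-B\|_2\le2\|F\|_2/\delta .
\end{equation}

\begin{proposition}\label{partition-prp}
For each $0<\e<1$ there are constants $K\ge2$ and $C_0$ with the following property. Let $\|Y\|\le1$ and $a\ge1$, and let $F_0=0,F_1,F_2,\dots$ satisfy $\|F_j\|\le2$ and $\|F_j\|_2^2\le aK^j$. Then there are $\Phi_0,\Phi_1,\dots$ in $\tn$ such that
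\begin{enumerate}
\item $\sum_j\Phi_j\Phi_j^*\le(1+\e)I$ and $\sum_j\Phi_j^*\Phi_j\le(1+\e)I$;
\item $\|\Phi_j\|_2^2\le C_0aK^j$ for all $j$;
\item $\|Y-\sum_j\Phi_j(Y-F_j)\Phi_j\|\le\e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be a large integer depending only on $\e$, and put $K:=1000^L$ and $r_l:=aL^21000^{l+1}$. We shall inductively construct projections $0=P_0\le P_1\le\cdots$ with $\rk P_l\le r_l$, and operators $A_1,A_2,\dots$ in $\tn$ with $\|A_l\|\le2$ and $\|A_l\|_2^2\le8r_l$. Suppose this has been done for indices less than $l$. Let $P_l$ project onto the span of the following:
\begin{itemize}
\item the ranges of $P_{l-1}$, $YP_{l-1}$, and $Y^*P_{l-1}$;
\item the $l$th term of a fixed dense sequence in $\H$;
\item the spectral subspaces of $|A_i|$ and $|A_i^*|$ for $(4^{i-l},\infty)$, where $1\le i<l$;
\item if $l=jL$, the spectral subspace of $|F_j|$ for $(1/L,\infty)$.
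\end{itemize}
Then
\[
 \rk P_l\le3r_{l-1}+1+16\sum_{i<l}16^{l-i}r_i+r_{l-1}\le517r_{l-1}\le r_l.
\]
Apply Lemma~\ref{cutoff-lemma} to $\sum_{i\le l}16^{l-i}P_i$, whose trace is at most $2r_l$, and let $A_l:=I-B$. This completes the induction, and we have
\begin{align*}
 \|(I-A_l)P_i\|,\ \|P_i(I-A_l)\|&\le4^{i-l}\qquad(i\le l),\\
 \|A_lP_i^\perp\|,\ \|P_i^\perp A_l\|&\le4^{l-i}\qquad(i>l).
\end{align*}

The projections $D_l:=P_l-P_{l-1}$ sum to $I$. If $G_l:=A_l-P_l$ then the last estimates show that $\|G_lD_i\|$ and $\|D_iG_l\|$ are at most $8\cdot4^{-|i-l|}$, so that $\|D_iG_lD_k\|\le8\cdot2^{-|i-l|}2^{-|k-l|}$. Convolution by $(2^{-|n|})$ has norm $3$ on $\ell^2(\mathbb Z)$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{local-equ}
 \Big\|\sum_lG_l\otimes c_l\Big\|\le72\sup_l\|c_l\|
\end{equation}
for any bounded sequence of operators $c_l$ between two fixed Hilbert spaces.

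Let $\delta_0,\delta_1,\dots$ be the standard basis of $\ell^2$ and define unit vectors $f(l)=(f_j(l))_{j\ge0}$ by $f(l):=\delta_0$ for $l\le L$ and
\[
 f(jL+m):=\cos\Big(\frac{\pi m}{2L}\Big)\delta_{j-1}+\sin\Big(\frac{\pi m}{2L}\Big)\delta_j\qquad(j\ge1,\ 0\le m\le L).
\]
Then $\|f(l)-f(l+1)\|\le2/L$. Each $f_j$ has total variation at most $2$ and vanishes for $l\ge(j+2)L$; if $j\ge1$ it also vanishes for $l\le jL$. Set
\begin{align*}
 \Theta_j&:=\sum_{l\ge1}f_j(l)D_l=\sum_{l\ge1}\big(f_j(l)-f_j(l+1)\big)P_l,\\
 \Phi_j&:=\sum_{l\ge1}\big(f_j(l)-f_j(l+1)\big)A_l\in\tn .
\end{align*}
Then $\|\Phi_j\|_2^2\le32r_{(j+2)L}$, which gives (2). We have $\sum\Theta_j^2=I$, and by (\ref{local-equ}) the row and the column with entries $\Phi_j-\Theta_j$ have norm at most $144/L$. This gives (1) for large $L$.

Finally, $D_iYD_k=0$ when $|i-k|>1$, and $\sum_j\Theta_jY\Theta_j=\sum_{i,k}\ip{f(i),f(k)}D_iYD_k$, so this sum is within $4/L$ of $Y$. For $j\ge1$ we have $\Theta_j=P_{jL}^\perp\Theta_j$ and $\|F_jP_{jL}^\perp\|\le1/L$, so $\|\sum\Theta_jF_j\Theta_j\|\le1/L$. Since $\|Y-F_j\|\le3$, replacing $\Theta_j$ by $\Phi_j$ changes $\sum\Theta_j(Y-F_j)\Theta_j$ by $O(1/L)$, and (3) follows.
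\end{proof}

\section{The closed bimodules of a nest algebra}\label{bimodule-sect}

In this section we prove the distance formula. The real work is in Theorem~\ref{approx-thm}, which converts inequalities between seminorms into approximations by operators of the following kind.

\begin{definition}
Say that $Z$ is \emph{subordinate} to $X$ if there are Bessel sequences $(x_k)$, $(y_k)$, $(u_k)$, $(v_k)$ such that $Z=\sum x_ky_k^*$ and, for all $k$,
\[
 x_ku_k^*\in\tn,\qquad v_ky_k^*\in\tn,\qquad\ip{Xv_k,u_k}=1 .
\]
\end{definition}

\begin{lemma}\label{subordinate-lemma}
If $Z$ is subordinate to $X$ then $Z\in[X]$.
\end{lemma}

\begin{proof}
The matrix $(\ip{Xv_l,u_k})_{k,l}$ is bounded and its diagonal entries are $1$. Pave its off-diagonal part to within $\e$ by index sets $S_1,\dots,S_m$. The operators $A_p:=\sum_{k\in S_p}x_ku_k^*$ and $B_p:=\sum_{k\in S_p}v_ky_k^*$ are in $\tn$, and
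\[
 \sum_pA_pXB_p=\sum_p\sum_{k,l\in S_p}\ip{Xv_l,u_k}x_ky_l^*
\]
is within $\e\|\sum x_kx_k^*\|^{1/2}\|\sum y_ky_k^*\|^{1/2}$ of $Z$.
\end{proof}

The next lemma replaces arbitrary weights by equal ones. It belongs to the discretization theory of Freeman and Speegle \cite{FS} and Bownik \cite{Bownik}; we derive the form we need from Theorem~\ref{kls-thm}.

\begin{lemma}\label{sampling-lemma}
Let $(w_k)$ be a bounded sequence of vectors, and let $t_k>0$ be such that $G:=\sum t_kw_kw_k^*$ is bounded. Given $\e>0$, there are $\eta>0$ and integers $n_k\ge0$ with $\|G-\eta\sum n_kw_kw_k^*\|\le\e$.
\end{lemma}

\begin{proof}
Assume $\|w_k\|\le1$, and fix a positive injective Hilbert--Schmidt operator $D$. Since $\sum t_k\|Dw_k\|^2=\tr DGD$ is finite, there are positive $c_k\to\infty$ with $\sum t_kc_k^2\|Dw_k\|^2\le\e/2$. Discard the indices for which $c_k\|Dw_k\|>1$. Their weights sum to at most $\e/2$, so the remaining sum $G'$ is within $\e/2$ of $G$. For the remaining indices let $z_k:=w_k\oplus c_kDw_k$. Then $\|z_k\|^2\le2$ and $\|\sum t_kz_kz_k^*\|\le b:=2\|G\|+\e$.

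Choose $\eta>0$ with $4\sqrt{2\eta b}\le\e/2$. Let the $\xi_k$ be independent, with mean $t_k$, each taking values in two consecutive nonnegative multiples of $\eta$. Then $\operatorname{Var}\xi_k\le\eta t_k$, so Theorem~\ref{kls-thm} gives outcomes $\eta n_k^{(m)}$ with
\[
 \Big\|\sum_{k\le m}(t_k-\eta n_k^{(m)})z_kz_k^*\Big\|\le\e/2.
\]
Pass to a subsequence along which each $n_k^{(m)}$ converges, say to $n_k$. For any vector $\zeta$,
\[
 \eta\sum_{k_0<k\le m}n_k^{(m)}|\ip{w_k,D\zeta}|^2\le(b+\e)\|\zeta\|^2\sup_{k>k_0}c_k^{-2},
\]
which tends to $0$ as $k_0\to\infty$, uniformly in $m$. We may therefore pass to the limit and obtain $|\ip{G'x,x}-\eta\sum n_k|\ip{w_k,x}|^2|\le\e\|x\|^2/2$ for all $x$ in the dense range of $D$. The result follows.
\end{proof}

We also need a variant of Power's decomposition of triangular trace class operators into rank-one operators \cite{Power}.

\begin{lemma}\label{rank-one-lemma}
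Let $T$ be trace class and let $\sigma\ge0$ be bounded. Suppose that
\[
 \re\ip{x,Ty}\le\ip{\sigma x,x}+\ip{\sigma y,y}\qquad\text{whenever }\|xy^*\|_\Omega=0.
\]
If $G,H$ are Hilbert--Schmidt and $\|GH^*\|_\Omega=0$, then
\[
 \re\tr(T^*GH^*)\le\tr\big(\sigma(GG^*+HH^*)\big).
\]
\end{lemma}

\begin{proof}
Replacing $G,H$ by $AG,A^*H$, where $A$ runs through finite rank contractions in $\tn$ tending strong$^*$ to $I$, we may assume that $G$ and $H$ have finite rank. The subspaces $H^*N\H$ form a chain in the span of the ranges of $G^*$ and $H^*$. Choose an orthonormal basis $(f_i)$ of this span adapted to the chain, so that $GH^*=\sum(Gf_i)(Hf_i)^*$. If $(M,N)\in\Omega$ then either $f_i\in H^*N\H$, and so $M^\perp Gf_i=0$, or $f_i\perp H^*N\H$, and so $NHf_i=0$. Thus the hypothesis applies to each pair $Gf_i,Hf_i$, and we sum over $i$.
\end{proof}

\begin{theorem}\label{approx-thm}
Let $Y,X_1,\dots,X_q\in\bh$ and $d\ge0$, and suppose that
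\begin{equation}\label{domination-equ}
 \|Y\|_{\Omega,s}\le d+\max_i\|X_i\|_{\Omega,s}
\end{equation}
for all finite $\Omega$ and all $s>0$. Then for every $d'>d$ there are $Z_1,\dots,Z_q$, with $Z_i$ subordinate both to $X_i$ and to $Y$, such that $\|Y-\sum Z_i\|\le d'$.
\end{theorem}

\begin{proof}
As noted in the preliminaries, (\ref{domination-equ}) extends to infinite $\Omega$. Rescaling, we may assume $\|Y\|\le1$ and $d\le1$. Fix $0<\e\le1/4$ with $d+10\e\le d'$, and fix $c\ge1$ with $\|X_i\|\le c$ for all $i$.

Call a sextuple $w=(x,y,u,v,u',v')$ of vectors in the unit ball a \emph{link} if $xu^*$, $xu'^*$, $vy^*$, and $v'y^*$ are in $\tn$, and
\[
 \ip{X_iv,u}=\e\ \text{ for some }i,\qquad\ip{Yv',u'}=\e.
\]
Write $R(w):=xx^*+yy^*+uu^*+vv^*+u'u'^*+v'v'^*$. Let $\C$ be the convex cone of finite nonnegative combinations of the pairs $(xy^*,R(w))$, in the real vector space $\bh\oplus\bh_{sa}$. Steps 1 and 2 find a pair in the weak$^*$ closure of $\C$ whose first coordinate is close to $Y$. Steps 3 and 4 convert it into subordinate operators.

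\smallskip\noindent\emph{Step 1.}
Let $B\in\tn$ be a contraction with $r:=\|I-B\|_2<\infty$. Let $\Omega'$ be the set of corners with $\|M^\perp BX_iBN\|\le\e$ for all $i$, let $\Omega''$ be the set of corners with $\|M^\perp BYBN\|\le\e$, and put $\Omega(B):=\Omega'\cup\Omega''$. We claim there is an $F$ with
\begin{equation}\label{step1-equ}
 \|F\|\le2,\qquad\|F\|_2\le10cr/\e^2,\qquad\|Y-F\|_{\Omega(B)}\le d+4\e .
\end{equation}
If $r=0$, take $F=0$ and use (\ref{domination-equ}) with $s=1$. Otherwise let $s:=\e/(2cr)$. Since $\|X_i-BX_iB\|_2\le2cr$, we have $\|X_i\|_{\Omega',s}\le2\e$. So there is an $F'$ with $\|Y-F'\|_{\Omega'}+s\|F'\|_2\le d+3\e\le2$. By (\ref{cutoff-equ}) there is a contraction $B'\in\tn$ with $\|F'BB'\|\le\e$ and $\|I-B'\|_2\le8cr/\e^2$. Then $\|BYBB'\|_{\Omega'}\le d+4\e$ and $\|BYBB'\|_{\Omega''}\le\e$, so $F:=Y-BYBB'$ satisfies (\ref{step1-equ}).

\smallskip\noindent\emph{Step 2.}
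Take $K$ and $C_0$ from Proposition~\ref{partition-prp}, and put $a:=4(10c/\e^2)^2$ and $C:=25(4+24C_0a)$. We claim that the weak$^*$ closure of $\C$ meets the weak$^*$ compact convex set
\[
 \{(Z,R):\|Y-Z\|\le d+7\e,\ 0\le R\le CI\}.
\]
If not, then some functional $\re\tr(T^*Z)-\tr(\rho R)$, with $T$ and $\rho=\rho^*$ trace class, is nonpositive on $\C$ and has a positive minimum on this set. Replacing $\rho$ by its positive part, and then enlarging it slightly, we obtain a nonzero trace class $\rho\ge0$ such that
\begin{align}
 \re\ip{x,Ty}&\le\tr(\rho R(w))\quad\text{for every link }w,\label{sep1-equ}\\
 \re\tr(T^*Y)&>(d+7\e)\|T\|_1+C\tr\rho.\label{sep2-equ}
\end{align}

Let $\lambda_i$ be the eigenvalues of $\rho$ and put $\nu(t):=\sum_i\log^+(\lambda_i/t)$. This function is continuous and nonincreasing on $(0,\infty)$, it tends to infinity at $0$, and $\int_0^\infty\nu=\tr\rho$. Let $t_0:=\|\rho\|$, and for $j\ge1$ choose $t_j$ with $\nu(t_j)=K^j$. The sum of $K^j$ over those $j\ge1$ with $t_j>t$ is at most $2\nu(t)$. Integrating, and including the term $j=0$, we obtain
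\begin{equation}\label{condense-equ}
 \sum_{j\ge0}K^jt_j\le3\tr\rho .
\end{equation}
Put $B_0:=I$, and for $j\ge1$ apply Lemma~\ref{cutoff-lemma} to $\rho/t_j$. This gives contractions $B_j\in\tn$ with $B_j^*\rho B_j\le t_jI$, $B_j\rho B_j^*\le t_jI$, and $\|I-B_j\|_2^2\le4K^j$. Let $\Omega_j:=\Omega(B_j)$.

We check that Lemma~\ref{rank-one-lemma} applies to $T$, $\Omega_j$, and $\sigma_j:=\rho+4t_jI$. Suppose $\|xy^*\|_{\Omega_j}=0$. We may assume $x,y\ne0$ and $\|x\|^2+\|y\|^2=1$. If $M^\perp x\ne0$ and $Ny\ne0$ then $(M,N)\notin\Omega_j$. So there are $u_0,u_0'\in M^\perp\H$ and $v_0,v_0'\in N\H$ in the unit ball with
\[
 \ip{B_jX_iB_jv_0,u_0}=\ip{B_jYB_jv_0',u_0'}=\e
\]
for some $i$. Writing $\tilde x:=M^+x$ and $\tilde y:=(N^-)^\perp y$, it follows that
\[
 (\tilde x,\ \tilde y,\ B_j^*u_0,\ B_jv_0,\ B_j^*u_0',\ B_jv_0')
\]
is a link. By (\ref{sep1-equ}), $\re\ip{\tilde x,T\tilde y}\le\ip{\rho\tilde x,\tilde x}+\ip{\rho\tilde y,\tilde y}+4t_j$. Now $\tilde x\to x$ as $M$ increases subject to $M^\perp x\ne0$, and $\tilde y\to y$ as $N$ decreases subject to $Ny\ne0$. The limiting inequality is the one required.

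Step~1 provides operators $F_j$ for the $B_j$, with $F_0=0$, $\|F_j\|\le2$, and $\|F_j\|_2^2\le aK^j$. Let $\Phi_j$ be given by Proposition~\ref{partition-prp}. By Theorem~\ref{arveson-thm} there are $U_j$ with $\|U_j\|_{\Omega_j}=0$ and $\|Y-F_j-U_j\|\le d+4\e$. Then $\|U_j\|\le5$ and
\[
 \Big\|Y-\sum_j\Phi_jU_j\Phi_j\Big\|\le\e+(1+\e)(d+4\e)\le d+7\e .
\]
Apply Lemma~\ref{rank-one-lemma} with $G=\Phi_jU_j$ and $H=\Phi_j^*$, and use (\ref{condense-equ}):
\begin{align*}
 \sum_j\re\tr(T^*\Phi_jU_j\Phi_j)&\le25\sum_j\tr\big(\sigma_j(\Phi_j\Phi_j^*+\Phi_j^*\Phi_j)\big)\\
 &\le25\Big(4\tr\rho+8C_0a\sum_jK^jt_j\Big)\le C\tr\rho .
\end{align*}
The last two displays contradict (\ref{sep2-equ}), and the claim is proved.

\smallskip\noindent\emph{Step 3.}
We now have a net $(Z_\gamma,R_\gamma)$ in $\C$ converging weak$^*$ to some $(Z,R)$ with $\|Y-Z\|\le d+7\e$. We may take the net to be universal. Proposition~\ref{partition-prp}, applied to a multiple of $Z$ with all $F_j=0$, gives Hilbert--Schmidt operators $\Psi_j\in\tn$ with $\sum\Psi_j\Psi_j^*\le2I$, $\sum\Psi_j^*\Psi_j\le2I$, and $\|Z-\sum\Psi_jZ\Psi_j\|\le\e$.

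For a link $w$ put $\theta_j:=\|\Psi_jx\|^2+\|\Psi_j^*y\|^2$, so that $\sum_j\theta_j\le4$. If $\theta_j>0$, then replacing $x,y$ by $\theta_j^{-1/2}\Psi_jx$ and $\theta_j^{-1/2}\Psi_j^*y$ produces another link. Hence $(\Psi_jxy^*\Psi_j,R_j(w))\in\C$, where
\[
 R_j(w):=\Psi_jxx^*\Psi_j^*+\Psi_j^*yy^*\Psi_j+\theta_j(uu^*+vv^*+u'u'^*+v'v'^*).
\]
Taking linear combinations, we obtain $R_{\gamma,j}\ge0$ with $(\Psi_jZ_\gamma\Psi_j,R_{\gamma,j})\in\C$ and, for all $j$ and $J$,
\begin{align*}
 \tr R_{\gamma,j}&\le5\tr\big((\Psi_j\Psi_j^*+\Psi_j^*\Psi_j)R_\gamma\big),\\
 \sum_{j\le J}R_{\gamma,j}&\le4R_\gamma+\sum_{j\le J}(\Psi_jR_\gamma\Psi_j^*+\Psi_j^*R_\gamma\Psi_j).
\end{align*}
For fixed $j$ the right side of the first inequality converges. The Hilbert--Schmidt norms of both coordinates of an element of $\C$ are at most the trace of the second. So $(\Psi_jZ_\gamma\Psi_j,R_{\gamma,j})$ is eventually bounded in Hilbert--Schmidt norm, and converges weakly in that space to some $(\Psi_jZ\Psi_j,R_j)$. The second inequality gives $\sum_jR_j\le8\|R\|I$.

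Since $\C$ is convex, Mazur's theorem provides an element of $\C$ within $2^{-j-1}\e$ of $(\Psi_jZ\Psi_j,R_j)$ in Hilbert--Schmidt norm, for each $j\ge0$. List the links occurring in all these elements as $w_k$, with coefficients $\tau_k>0$. Then $\sum\tau_kR(w_k)$ is bounded and
\[
 \Big\|Y-\sum_k\tau_kx_ky_k^*\Big\|\le d+9\e .
\]

\smallskip\noindent\emph{Step 4.}
Regard the $w_k$ as vectors in $\H^6$. Then $\sum\tau_kw_kw_k^*$ is bounded, so Lemma~\ref{sampling-lemma} applies. Repeat each $w_k$ $n_k$ times and relabel. We obtain a Bessel sequence of links for which, looking at the $(1,2)$ matrix entry, $\|Y-\eta\sum x_ky_k^*\|\le d+10\e$. Assign to each link an index $i$ with $\ip{X_iv_k,u_k}=\e$, and let $Z_i$ be the corresponding part of $\eta\sum x_ky_k^*$. The sequences $(\eta x_k),(y_k),(u_k/\e),(v_k)$ show that $Z_i$ is subordinate to $X_i$, and the primed vectors show likewise that it is subordinate to $Y$.
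\end{proof}

We come to the main theorem. The indexing of the net is borrowed from Orr's standard form for left ideals \cite[Theorem 4.4]{OrrPrim}.

\begin{theorem}\label{main-thm}
Let $\J\subseteq\bh$ be a closed bimodule of $\tn$. There is a net $(\Omega_\gamma,s_\gamma)$ of finite sets of corners and positive numbers such that
\[
 \dist(Y,\J)=\limsup_\gamma\|Y\|_{\Omega_\gamma,s_\gamma}\qquad\text{for all }Y\in\bh .
\]
Conversely, for any such net, $\{Y:\|Y\|_{\Omega_\gamma,s_\gamma}\to0\}$ is a closed bimodule. In particular, the closed ideals of $\tn$ are precisely the sets $\{X\in\tn:\|X\|_{\Omega_\gamma,s_\gamma}\to0\}$.
\end{theorem}

\begin{proof}
The converse is immediate from the properties of the seminorms. Given $\J$, index the net by the triples $(\X,\Omega,s)$ where $\X$ is a nonempty finite subset of $\J$, $\Omega$ is finite, and $\|X\|_{\Omega,s}\le1$ for all $X\in\X$. Order the triples by inclusion of $\X$. They form a directed set, because $\Omega$ may be empty. If $X\in\J$ and $n\in\NN$, then $\|nX\|_{\Omega_\gamma,s_\gamma}\le1$ eventually. So the seminorms tend to zero on $\J$, and their upper limit at $Y$ is at most $\dist(Y,\J)$.

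Suppose this upper limit is less than $d$. Then there is a finite set $\X\subseteq\J$ such that $\|Y\|_{\Omega,s}\le d$ whenever $\Omega$ is finite and $\max_{X\in\X}\|X\|_{\Omega,s}\le1$. Hence
\[
 \|Y\|_{\Omega,s}\le d+\|Y\|\max_{X\in\X}\|X\|_{\Omega,s}
\]
for all finite $\Omega$ and all $s$. By Theorem~\ref{approx-thm} and Lemma~\ref{subordinate-lemma}, $\dist(Y,\J)\le d$.
\end{proof}

\begin{corollary}\label{member-cor}
An operator $Y$ belongs to the closed bimodule generated by a nonempty set $\X$ if and only if for each $\e>0$ there are $X_1,\dots,X_q\in\X$ and $\delta,C>0$ such that
\[
 h(Y,\Omega,\e)\le C\sum_ih(X_i,\Omega,\delta)\qquad\text{for all finite }\Omega .
\]
\end{corollary}

\begin{proof}
Suppose $\|Y-\sum A_iX_iB_i\|\le\e/2$ with $A_i,B_i\in\tn$, and choose $\delta$ so that $\delta\sum\|A_i\|\|B_i\|\le\e/2$. If $\|X_i-F_i\|_\Omega\le\delta$ for all $i$ then $\|Y-\sum A_iF_iB_i\|_\Omega\le\e$. This proves necessity.

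For sufficiency, choose $0<\delta'\le\delta$ with $\delta'\sqrt{Cq}\le\e$. If $\|X_i\|_{\Omega,s}<\delta'$ for all $i$, then $h(X_i,\Omega,\delta)\le(\delta'/s)^2$. So $h(Y,\Omega,\e)\le(\e/s)^2$ and $\|Y\|_{\Omega,s}\le2\e$. Thus (\ref{domination-equ}) holds with $d=2\e$ and the operators $(\|Y\|/\delta')X_i$, and $Y$ is within $2\e$ of the bimodule.
\end{proof}

The first assertion below contains the theorem of Fall, Arveson, and Muhly \cite{FAM} that the sum of $\tn$ and the compact operators is closed.

\begin{corollary}
If $\I$ and $\J$ are closed bimodules then $\I+\J$ is closed, and the natural map $\I/(\I\cap\J)\to(\I+\J)/\J$ is isometric. The lattice of closed bimodules, and so also the lattice of closed ideals, is distributive.
\end{corollary}

\begin{proof}
For $Y\in\I$ and $X_1\in\J$, (\ref{domination-equ}) holds with $d=\|Y-X_1\|$. The resulting approximants lie in $\I\cap\J$, so $\dist(Y,\I\cap\J)=\dist(Y,\J)$. Thus the image of $\I$ in $\bh/\J$ is complete, and $\I+\J$ is closed.

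Now let $\K$ be a third closed bimodule, and let $Y=X_1+X_2\in\K$ with $X_1\in\I$ and $X_2\in\J$. Theorem~\ref{approx-thm}, applied to $2X_1$ and $2X_2$ with $d=0$, shows that $Y$ lies in the closed set $(\K\cap\I)+(\K\cap\J)$.
\end{proof}

\section{Atomic nest algebras}\label{atomic-sect}

In this section $\N$ is atomic, meaning that its atoms sum to $I$, and we shall reduce its ideal theory to combinatorics. Fix an orthonormal basis $(e_i)_{i\in\Lambda}$ with each $e_i$ in the range of an atom. Write $i\preceq j$ if $e_ie_j^*\in\tn$. This is a total preorder, and we write $i\prec j$ when $j\preceq i$ fails. A map is \emph{boundedly many-to-one} if its fibres have uniformly bounded finite size.

\begin{definition}
A set $\alpha\subseteq\Lambda\times\Lambda$ is \emph{sparse} if both coordinate projections are boundedly many-to-one on $\alpha$. We then put $W_\alpha:=\sum_{(i,j)\in\alpha}e_ie_j^*$, and call $W_\alpha$ a \emph{partial permutation} if both projections are injective.

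For sparse sets write $\alpha\lesssim\beta$ if there is a boundedly many-to-one map $(i,j)\mapsto(i',j')$ from $\alpha$ to $\beta$ with $i\preceq i'$ and $j'\preceq j$. A nonempty family of sparse sets is \emph{hereditary} if it is closed under finite unions and contains every sparse $\alpha$ with $\alpha\lesssim\beta$ for one of its members $\beta$.
\end{definition}

By greedy colouring, every $W_\alpha$ is a finite sum of partial permutations supported on subsets of $\alpha$. We need two selection principles.

\begin{lemma}\label{hall-lemma}
Let $g(k,l)\ge0$ be defined on a product of countable sets, with $\inf_k\sum_lg(k,l)>0$ and $\sup_l\sum_kg(k,l)<\infty$. Then there is a boundedly many-to-one map $k\mapsto l_k$ with $g(k,l_k)>0$.
\end{lemma}

\begin{proof}
Let the infimum be at least $2c>0$ and the supremum at most $C$. For each $k$ choose a finite set $L_k$ on which $g(k,\cdot)$ is positive and has sum at least $c$. The union of any $n$ of these sets has at least $cn/C$ elements. Apply Hall's marriage theorem for families of finite sets, using $\lceil C/c\rceil$ copies of each $l$.
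\end{proof}

\begin{lemma}\label{select-lemma}
Let $(u_k)$ and $(v_k)$ be Bessel sequences with norms bounded away from zero, and let $\eta>0$. There are boundedly many-to-one maps $k\mapsto i_k$ and $k\mapsto j_k$ such that $\ip{u_k,e_{i_k}}\ne0$, $\ip{v_k,e_{j_k}}\ne0$, and
\[
 \sum_{i\prec i_k}|\ip{u_k,e_i}|^2\le\eta^2,\qquad\sum_{j\succ j_k}|\ip{v_k,e_j}|^2\le\eta^2 .
\]
\end{lemma}

\begin{proof}
Let $L_k$ be the set of $l$ with $\sum_{i\prec l}|\ip{u_k,e_i}|^2\le\eta^2$. Either $L_k=\Lambda$, or $L_k$ is the intersection of the countable chain of sets $\{i:i\prec l\}$ with $l\notin L_k$. So $\sum_{i\in L_k}|\ip{u_k,e_i}|^2\ge\min(\eta^2,\|u_k\|^2)$. Apply Lemma~\ref{hall-lemma} to $|\ip{u_k,e_i}|^2$, restricted to $i\in L_k$. The choice of $j_k$ is symmetric.
\end{proof}

\begin{theorem}\label{atomic-thm}
Let $\N$ be atomic. Every closed bimodule of $\tn$ is generated by the partial permutations which it contains. The map
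\[
 \J\longmapsto\{\alpha\text{ sparse}:W_\alpha\in\J\}
\]
is an isomorphism from the lattice of closed bimodules onto the lattice of hereditary families. The ideals correspond to the families whose members lie in $\{(i,j):i\preceq j\}$.
\end{theorem}

\begin{proof}
If $\alpha\lesssim\beta$ then $W_\alpha$ is subordinate to $W_\beta$, by means of the vectors $e_i,e_j,e_{i'},e_{j'}$. Since also $W_{\alpha\cup\beta}=W_\alpha+W_{\beta\setminus\alpha}$, the family attached to $\J$ is hereditary.

Next let $Y\in\J$ with $\|Y\|\le1$. By Theorem~\ref{approx-thm}, $Y$ is a limit of operators $Z=\sum x_ky_k^*$ subordinate to $Y$. Fix one, with its vectors $u_k,v_k$, and choose $b\ge1$ with $\sum u_ku_k^*\le b^2I$ and $\sum v_kv_k^*\le b^2I$. Since $\ip{Yv_k,u_k}=1$, all these vectors have norms between $1/b$ and $b$. Apply Lemma~\ref{select-lemma} with $\eta:=1/(8b)$, and let $\alpha$ be the sparse set of pairs $(i_k,j_k)$. The operator $x_ke_{i_k}^*$ is a multiple of $(x_ku_k^*)(e_{i_k}e_{i_k}^*)$ and so lies in $\tn$; likewise $e_{j_k}y_k^*\in\tn$. Hence $Z$ is subordinate to $W_\alpha$.

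We claim that $W_\alpha\in[Y]$. Put $\delta:=1/(8b^2)$ and suppose $\|Y-F\|_\Omega\le\delta$. Take $B$ as in (\ref{cutoff-equ}), so that $\|YB\|_\Omega\le2\delta$. Let $S$ be the set of $k$ with $\|e_{i_k}e_{j_k}^*\|_\Omega\ne0$. For $k\in S$ there is a corner $(M,N)\in\Omega$ with $Me_{i_k}=0$ and $Ne_{j_k}=e_{j_k}$, and then $\|Mu_k\|\le\eta$ and $\|N^\perp v_k\|\le\eta$. Thus
\[
 |\ip{YBv_k,u_k}|\le2\delta b^2+2b\eta=\tfrac12,
\]
and so $\|(I-B)v_k\|\ge1/(2b)$. Summing the squares gives
\[
 |S|\le4b^4\|I-B\|_2^2\le16b^4\delta^{-2}\|F\|_2^2.
\]
Since $h(W_\alpha,\Omega,\e)\le|S|$ for every $\e$, the claim follows from Corollary~\ref{member-cor}. This proves the first assertion, and shows that the map is an order embedding.

Finally let $\Sigma$ be a hereditary family, and suppose that $W_\alpha$ lies in the closed bimodule generated by $\{W_\beta:\beta\in\Sigma\}$. Choose a finite sum with $\|W_\alpha-\sum_lA_lW_{\beta_l}B_l\|\le1/2$, where $A_l,B_l\in\tn$ and $\beta_l\in\Sigma$. For $(i,j)\in\alpha$ and $(i',j')\in\beta:=\bigcup\beta_l$, consider the weight
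\[
 \sum_l|\ip{A_le_{i'},e_i}\ip{B_le_j,e_{j'}}| .
\]
It vanishes unless $i\preceq i'$ and $j'\preceq j$. Its sum over $\beta$ is at least $1/2$, and its sum over $\alpha$ is uniformly bounded, by sparseness and the Cauchy--Schwarz inequality. By Lemma~\ref{hall-lemma}, $\alpha\lesssim\beta$, and so $\alpha\in\Sigma$. Thus the map is onto. The statement about ideals is now clear.
\end{proof}

\begin{example}
In $\tnn$, identify a pair $i\le j$ with the interval of integers $[i,j]$. A sparse set is then a collection of intervals in which no endpoint is used more than a fixed number of times. The relation $\alpha\lesssim\beta$ says that we can choose an interval of $\beta$ inside each interval of $\alpha$, using none more than a fixed number of times. The compact operators in $\tnn$ correspond to the finite collections, the Jacobson radical to the finite collections without singletons, and the strictly upper triangular operators to all sparse collections without singletons.
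\end{example}

\section{The primitive ideals}\label{primitive-sect}

Recall that a proper ideal $\P$ is \emph{prime} if $X\tn Y\subseteq\P$ implies that $X$ or $Y$ is in $\P$, and that an ideal is \emph{semiprime} if this holds whenever $X=Y$. Left and right primitive ideals are closed and prime. In this section we shall see that for closed semiprime ideals the sets of corners can be replaced by single intervals, and that these ideals are exactly the intersections of primitive ideals. The nest is arbitrary unless stated otherwise.

\subsection{A standard form}

Let $\mu_n(X):=\inf\{\|X-F\|:\rk F<n\}$, and let $\rk_\e X$ be the rank of the spectral projection of $|X|$ for $(\e,\infty)$. Thus $\mu_n(X)\le\e$ if and only if $\rk_\e X<n$.

\begin{lemma}\label{square-lemma}
Let $\J$ be a closed ideal and let $Y\in\tn$. Suppose that for each $\e>0$ there are $X_1,\dots,X_q\in\J$ such that $\rk_\e EYE\le\sum_l\rk_1EX_lE$ for all intervals $E$. Then $Y\tn Y\subseteq\J$.
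\end{lemma}

\begin{proof}
Assume $\|Y\|\le1$ and let $A\in\tn$ be a contraction. Fix $\e$, the corresponding $X_l$, and a finite set $\Omega$ of corners. Define $0=L_0<L_1<\dots<L_p=I$ in $\N$ as follows. If some $(M,N)\in\Omega$ has $M\le L_{i-1}<N$, let $L_i$ be the largest such $N$, and call $G_i:=L_i-L_{i-1}$ \emph{good}. Otherwise let $L_i$ be the least $M>L_{i-1}$ for which some $(M,N)\in\Omega$ has $M<N$, or $I$ if there is none. Each good interval lies under some $N-M$ with $(M,N)\in\Omega$. In the other direction, each such interval $N-M$ lies under a good interval or under the sum of two adjacent good intervals.

In what follows, sums over $i$ run over the good intervals. The operator $Y_0:=Y-\sum G_iYG_i$ is in $\tn$ and vanishes on the good diagonal blocks, so $\|Y_0AY_0\|_\Omega=0$. Let $m:=\sum\rk_\e G_iYG_i$ and suppose it is finite. Truncating singular values gives an $F$ with $\|F\|\le1$, $\|F\|_2^2\le m$, and $\|Y-F-Y_0\|\le\e$. Then
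\[
 \|(Y-F)A(Y-F)\|_\Omega\le4\e,\qquad\|YAY-(Y-F)A(Y-F)\|_2\le3\|F\|_2 .
\]
So $h(YAY,\Omega,4\e)\le9m$, which is also true if $m=\infty$. On the other hand, if $\|X_l-F'\|_\Omega\le1/2$ then
\[
 \sum_i\rk_1G_iX_lG_i\le\sum_i\rk_{1/2}G_iF'G_i\le4\|F'\|_2^2 .
\]
Hence $h(YAY,\Omega,4\e)\le36\sum_lh(X_l,\Omega,1/2)$, and $YAY\in\J$ by Corollary~\ref{member-cor}.
\end{proof}

\begin{theorem}\label{standard-thm}
Let $\P$ be a closed semiprime ideal of $\tn$, for instance a left or right primitive ideal. There is a net $(E_\gamma,n_\gamma)$, where each $E_\gamma$ is an interval of $\N$ or zero and $n_\gamma\in\NN$, such that
\[
 \P=\{X\in\tn:\lim_\gamma\mu_{n_\gamma}(E_\gamma XE_\gamma)=0\}.
\]
\end{theorem}

\begin{proof}
Index the net by the triples $(\X,E,n)$ where $\X$ is a nonempty finite subset of $\P$ and $\mu_n(EXE)\le1$ for all $X\in\X$, ordered by inclusion of $\X$. As in Theorem~\ref{main-thm}, the limit is zero for members of $\P$. Suppose it is zero for $Y$. Given $\e>0$, there is an $\X$ such that $\rk_\e EYE<n$ whenever $\max_{X\in\X}\rk_1EXE<n$. By Lemma~\ref{square-lemma}, $Y\tn Y\subseteq\P$, and so $Y\in\P$.
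\end{proof}

By comparison, \cite[Theorem 6.6]{OrrPrim} shows that the primitive ideals of $\tnn$ which are neither diagonal nor maximal \emph{contain} the kernel of a limit of norms of compressions to intervals. The next example shows that single intervals do not suffice for all closed ideals.

\begin{example}
Break $\NN$ into consecutive blocks of lengths $2n+1$, and label the points of the $n$th block $0,\dots,2n$. In this block let $\alpha$ consist of the intervals $[i,i+n]$ for $0\le i\le n$, and let $\beta$ consist of $[n,n]$ and the intervals $[i,i+n+1]$ for $0\le i<n$. Any interval of $\NN$ contains at least as many members of $\beta$ as of $\alpha$, so $\mu_m(EW_\alpha E)\le\mu_m(EW_\beta E)$ for all $E$ and $m$. But the $n+1$ members of $\alpha$ in the $n$th block contain only one member of $\beta$ between them. By Theorem~\ref{atomic-thm}, $W_\alpha\notin[W_\beta]$.
\end{example}

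\subsection{Intersections of primitive ideals}

We first show that, for atomic nests, primeness can be read off from the combinatorial model.

\begin{proposition}\label{prime-prp}
Let $\N$ be atomic and let $\J$ be a proper closed ideal. Then $\J$ is prime if and only if, for all partial permutations $V,W\in\tn\setminus\J$, there is a partial permutation $U\in\tn$ with $VUW\notin\J$. It is semiprime if and only if this holds whenever $V=W$.
\end{proposition}

\begin{proof}
If $X\notin\J$ then $[X]$ contains a partial permutation outside $\J$, by Theorem~\ref{atomic-thm}. This gives sufficiency. For necessity, suppose $VAW\notin\J$ for some contraction $A\in\tn$; we shall replace $A$ by a partial permutation.

There is a partial permutation $S=\sum e_{p_k}e_{q_k}^*$ in $[VAW]\setminus\J$. Whenever we split its terms into finitely many classes, the sum over some class remains outside $\J$. Approximate $S$ to within $1/2$ by a finite sum of operators $A'VAWB'$ with $A',B'\in\tn$. Passing to a class, we may assume that for one such pair and some $c>0$ the Bessel sequences $u_k:=V^*A'^*e_{p_k}$ and $v_k:=WB'e_{q_k}$ satisfy $|\ip{Av_k,u_k}|\ge c$ for all $k$. Let $b$ bound their norms, and choose $i_k,j_k$ by Lemma~\ref{select-lemma} with $2b\eta<c$. Passing to a class again, we may assume $k\mapsto i_k$ and $k\mapsto j_k$ are injective.

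If $j_k\prec i_k$, then the projection $N\in\N$ onto the span of $\{e_i:i\preceq j_k\}$ satisfies $\|Nu_k\|\le\eta$ and $\|N^\perp v_k\|\le\eta$. As $N^\perp AN=0$, this gives $|\ip{Av_k,u_k}|\le2b\eta$, which is impossible. So $U:=\sum e_{i_k}e_{j_k}^*$ is a partial permutation in $\tn$. Since $\ip{u_k,e_{i_k}}\ne0$, we have $Ve_{i_k}=e_{i_k'}$ for some $i_k'\succeq p_k$. Likewise $W^*e_{j_k}=e_{j_k'}$ for some $j_k'\preceq q_k$. Thus $S$ is subordinate to $VUW=\sum e_{i_k'}e_{j_k'}^*$, and $VUW\notin\J$.
\end{proof}

The spectral radius estimate in the next proof is the one used by Donsig \cite{Donsig} for triangular AF algebras and by Donsig, Katavolos, and Manoussos \cite{DKM} for analytic crossed products.

\begin{theorem}\label{semiprime-thm}
A proper closed ideal $\J$ of a nest algebra is an intersection of primitive ideals if and only if it is semiprime.
\end{theorem}

\begin{proof}
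Necessity is clear. Let $\J$ be semiprime, and suppose first that $\N$ is atomic. If $\tn/\J$ is not semisimple then, by Theorem~\ref{atomic-thm}, the preimage of its radical contains a partial permutation $W_0\notin\J$. By Proposition~\ref{prime-prp} there are partial permutations $U_n\in\tn$ with $W_n:=W_{n-1}U_nW_{n-1}\notin\J$ for all $n\ge1$. Let $A:=\sum2^{-k}U_k$ and $Q_n:=(W_0A)^{2^n-1}W_0$.

In the word for $W_n$, the letter $U_k$ occurs $2^{n-k}$ times. So $W_n$ appears in the expansion of $Q_n$ with coefficient $\prod_{k\le n}2^{-k2^{n-k}}\ge4^{-2^n}$, and all the other terms have nonnegative matrix entries. If $\|X-Q_n\|<4^{-2^n}$, then the entries of $X$ are bounded away from zero on the support of $W_n$. In that case $W_n$ is subordinate to $X$, and so $X\notin\J$. Hence $\dist(Q_n,\J)\ge4^{-2^n}$, and $W_0A$ has spectral radius at least $1/4$ in $\tn/\J$. This is impossible for an element of the radical.

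For a general nest, take a countable strongly dense subset $\D$ of $\N$. On $\H\oplus\ell^2(\D)$ let $\N'$ be the nest consisting of the projections
\[
 N\oplus\chi_{\{M\in\D:M<N\}}\quad\text{and}\quad N\oplus\chi_{\{M\in\D:M\le N\}}\qquad(N\in\N).
\]
Every interval of $\N'$ dominates an atom, so an interval which dominates only finitely many atoms is their sum. Restriction to the span of the atoms is therefore a rank-preserving order isomorphism of $\N'$ onto an atomic nest. By the Similarity Theorem, the result holds for $\A:=\T(\N')$.

The projection $P$ onto $\H$ lies in $\A$, and $P\A P=\tn$. Put
\[
 \J':=\{X\in\A:P\A X\A P\subseteq\J\}.
\]
This is a closed ideal of $\A$ with $\J'\cap P\A P=\J$. It is semiprime, for if $X\A X\subseteq\J'$ then every $Y=PA_1XA_2P$ satisfies $Y\tn Y\subseteq\J$ and so lies in $\J$. Thus $\A/\J'$ is semisimple. A corner of a semisimple ring by an idempotent is semisimple, so $\tn/\J$ is semisimple.
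\end{proof}

\begin{remark}
By Theorem~\ref{semiprime-thm}, the hull--kernel closed sets of primitive ideals correspond exactly to the closed semiprime ideals, and the irreducible ones to the closed prime ideals. For atomic nests, Theorem~\ref{atomic-thm} and Proposition~\ref{prime-prp} describe both classes combinatorially. We do not determine which closed prime ideals are themselves primitive. For the diagonal ideals this is Lance's question \cite{Lance}, which was answered under the Continuum Hypothesis in \cite{OrrPrim}.
\end{remark}

\end{document}
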